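\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title[Regular graphs of logarithmic girth]{The Number of Regular Graphs with Girth beyond the Erd\H{o}s--Sachs Bound}
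\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $c<1$, the $k$-regular graphs on $n$ vertices with girth at least $c\log_{k-1}n$ are known to be as numerous as all $k$-regular graphs, up to a factor exponential in $n$. We prove that this fails for every $c>1$ and every $k\geq3$: their proportion is then $n^{-\Omega(n)}$. The change takes place at girth $\log_{k-1}n+O(\log\log n)$. In the limit of large degree it is discontinuous, with the normalized entropy dropping from $1$ to at most $3/4$. For $c>4/3$ the limiting entropy is at most $1-c/2$, which is optimal unless the Moore bound can be improved by a constant factor. The proof combines a spectral supersaturation inequality for short cycles through two new edges with the container method and a random exposure of the edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

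Fix an integer $k\geq3$ and put $q=k-1$. By the Moore bound, a $k$-regular graph on $n$ vertices has girth at most $(2+o(1))\log_qn$. Erd\H{o}s and Sachs~\cite{ES63} showed by a combinatorial argument that girth $(1-o(1))\log_qn$ can be reached. Arithmetic constructions go further: when $q$ is an odd prime, the graphs of Lubotzky, Phillips and Sarnak~\cite{LPS} and of Margulis~\cite{Margulis} reach $(\frac43-o(1))\log_qn$. A basic question is whether graphs beyond the Erd\H{o}s--Sachs bound are plentiful and merely hard to find, or whether they are rare.

Below that bound they are plentiful. Let $N_k(n,L)$ be the number of $k$-regular graphs on $[n]=\{1,\dots,n\}$ with girth at least $L$, where $kn$ is even, and let
\[
P_k(n,L)=N_k(n,L)/N_k(n,3)
\]
be their proportion. For $L=c\log_qn$, McKay, Wormald and Wysocka~\cite{MWW} found the asymptotics of $P_k(n,L)$ when $c<1/2$. Linial and Simkin~\cite[Theorem 1.2]{LS} analyzed a random greedy construction and deduced that $P_k(n,L)\geq e^{-O(n)}$ for every $c<1$.

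In the other direction, Kleitman and Winston~\cite{KW}, Kohayakawa, Kreuter and Steger~\cite{KKS}, and Morris and Saxton~\cite{MS} proved upper bounds for the number of graphs without short even cycles. Their results concern cycles of fixed length and graphs of unbounded degree. To our knowledge, for bounded degree and logarithmic girth, it has been open whether the estimate of Linial and Simkin extends past $c=1$. Our first theorem shows that it does not, and locates the transition to within $O(\log\log n)$.

\begin{thmalph}[Theorems~\ref{thm:below} and~\ref{thm:above}]\label{thm:A}
Fix $k\geq3$, let $L=L(n)\geq3$ be an integer, and let $n\to\infty$.
\begin{enumerate}
\item If $q^L\leq n/(8L)$, then $\frac1n\log P_k(n,L)\to0$.
\item If $q^L/(n\log^2n)\to\infty$, then $\frac1n\log P_k(n,L)\to-\infty$.
\end{enumerate}
\end{thmalph}

Here and below $\log0=-\infty$. To measure the size of the drop, define the \textbf{entropy}
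\[
h_k(c)=\limsup_{n\to\infty}\frac{\log N_k(n,c\log_qn)}{(kn/2)\log n}.
\]
With this normalization, $h_k(c)=1$ for $c<1$.

\begin{thmalph}[Theorem~\ref{thm:entropy} and Corollary~\ref{coro:limits}]\label{thm:B}
Let $1<c\leq2$. Then $h_k(c)<1$ for every $k\geq3$, so that $P_k(n,c\log_qn)\leq n^{-\Omega(n)}$. Moreover,
\[
\limsup_{k\to\infty}h_k(c)\leq
\begin{cases}
1-c/4,&1<c\leq4/3,\\
1-c/2,&4/3<c\leq2.
\end{cases}
\]
\end{thmalph}

Theorem~\ref{thm:entropy} gives an explicit bound for each $k$ and $c$. Part~(1) of Theorem~\ref{thm:A} is a direct application of the local lemma for random matchings of Lu and Sz\'ekely~\cite{LuSz}. The upper bounds are the main contribution.

\subsection{Outline of the proof}

We bound the number of graphs $G$ of girth greater than $4r+2$ by describing each of them economically. An arbitrary edge costs about $\log n$ to describe. We show that, once a large enough subgraph $H\subset G$ is known, further edges cost a fixed fraction less. The argument has three steps, \emph{supersaturation}, \emph{containers} and \emph{exposure}, which are displayed in Figure~\ref{fig:plan}.

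\textbf{Supersaturation.} Two possible new edges $uv$ and $u'v'$ exclude each other if $H$ contains paths of length $2r$ from $u$ to $u'$ and from $v$ to $v'$. Let $A$ be the matrix that records such paths, and let $X$ be the adjacency matrix of a set of possible edges. These configurations are counted by $\tr(AXAX)$. Although we assume nothing about the expansion of $H$, the negative eigenvalues of $A$ are always small (Lemma~\ref{lm:positive}). It follows that every large set of possible edges contains many mutually exclusive pairs (Proposition~\ref{prop:super}).

\textbf{Containers.} The algorithm of Kleitman and Winston then selects a few of the true new edges, and these confine all the others to a small set of pairs (Proposition~\ref{prop:containers}). If a typical vertex of $H$ starts $w$ paths of length $2r$, about $(n^2/w^2)\log n$ edges are selected. This is negligible once $w^2$ is somewhat larger than $n$. Since $w^2$ can be taken close to $q^{4r}$, the method starts to work at the Erd\H{o}s--Sachs bound.

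\textbf{Exposure.} We reveal the edges of $G$ in a random order. Because $G$ has large girth, the numbers of paths in the revealed subgraph are generation sizes of a branching process (Lemma~\ref{lm:exposure}). Applying the container bound once gives Theorem~\ref{thm:A}(2). Applying it at many successive times gives Theorem~\ref{thm:B}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
 box/.style={draw,rounded corners=4pt,text width=3.9cm,minimum height=1.25cm,align=center,font=\small},
 known/.style={box,fill=black!7},
 arr/.style={-{Stealth},thick}]
\node[known] (a1) at (0,0) {Non-backtracking\\ polynomials~\cite{LPS}};
\node[known] (b1) at (5.2,0) {Kleitman--Winston\\ algorithm~\cite{KW}};
\node[known] (c1) at (10.4,0) {Branching\\ processes~\cite{AN}};
\node[box] (a2) at (0,-2) {Supersaturation\\ (Proposition~\ref{prop:super})};
\node[box] (b2) at (5.2,-2) {Containers\\ (Proposition~\ref{prop:containers})};
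\node[box] (c2) at (10.4,-2) {Exposure\\ (Lemma~\ref{lm:exposure})};
\node[box,very thick] (m) at (5.2,-4) {Upper bounds in\\ Theorems~\ref{thm:A} and~\ref{thm:B}};
\draw[arr] (a1)--(a2); \draw[arr] (b1)--(b2); \draw[arr] (c1)--(c2);
\draw[arr] (a2)--(b2); \draw[arr] (b2)--(m); \draw[arr] (c2.south)|-(m.east);
\end{tikzpicture}
\caption{Plan of the proof. The shaded boxes are taken from the literature.}
\label{fig:plan}
\end{figure}

\subsection{Consequences}

Theorem~\ref{thm:B} limits what random constructions can achieve. For $c>1$, a binomial random graph whose average degree is a small power of $n$ has, with high probability, no spanning $k$-regular subgraph of girth at least $c\log_qn$ (Corollary~\ref{coro:random}). No rule for deleting edges from it can therefore produce one. For large $k$ this holds up to average degree $n^{1/4}$.

Counting is also tied to the extremal problem. A single graph of very large girth has many lifts, so it forces the entropy to be large (Proposition~\ref{prop:lifts}). In particular, any improvement of the bound $1-c/2$ at one value $c\in(4/3,2)$ would lower the constant $2$ in the Moore bound for all large $k$.

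\tableofcontents

\section{Preliminaries}\label{sec:prelim}

In this section we fix conventions and recall the results that we use. Implied constants may depend on $k$ and on other parameters that are fixed before $n\to\infty$. We identify a graph on $[n]$ with its set of edges. For real symmetric matrices, $S\succeq T$ means that $S-T$ is positive semidefinite.

\subsection{Elementary counts}

The formula of Bender and Canfield~\cite{BC} and Bollob\'as~\cite{Bollobas} for the number of labeled regular graphs gives
\begin{equation}\label{eq:all}
N_k(n,3)=n^{kn/2}e^{O(n)}.
\end{equation}
In a set with at most $R$ elements, the number of subsets with at most $m$ elements is at most
\begin{equation}\label{eq:subsets}
\sum_{j\leq m}\frac{R^j}{j!}=\sum_{j\leq m}\Big(\frac Rn\Big)^j\frac{n^j}{j!}\leq e^n\max\{1,R/n\}^m.
\end{equation}
In particular, there are at most $e^nn^m$ graphs on $[n]$ with $m$ edges.

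\subsection{Non-backtracking walks}

A walk is \textbf{non-backtracking} if it never traverses an edge and then immediately returns along it. Let $T$ be the adjacency operator of a finite or infinite $k$-regular graph, and let $T_\ell(u,v)$ be the number of non-backtracking walks of length $\ell$ from $u$ to $v$. Then $T_1=T$, $T_2=T^2-kI$, and $T_{\ell+1}=TT_\ell-qT_{\ell-1}$ for $\ell\geq2$. As in~\cite{LPS}, this recurrence gives $T_\ell=f_\ell(T)$ for $\ell\geq2$, where
\begin{equation}\label{eq:cheb}
f_\ell(x)=q^{\ell/2}\left(U_\ell\Big(\frac{x}{2\sqrt q}\Big)-\frac1q\,U_{\ell-2}\Big(\frac{x}{2\sqrt q}\Big)\right)
\end{equation}
and $U_\ell(\cos\theta)=\sin((\ell+1)\theta)/\sin\theta$ is the Chebyshev polynomial of the second kind.

\subsection{Branching processes}

Let $1/q<p\leq1$ and $\lambda=pq$. Let $(Z_\ell)$ be the Galton--Watson process with $Z_0=1$ and offspring distribution $\operatorname{Bin}(q,p)$, and let $\zeta(p)$ be its survival probability. Thus $\zeta(p)$ is the solution in $(0,1]$ of $1-\zeta=(1-p\zeta)^q$. It is nondecreasing in $p$, and it tends to $1$ when $p$ is fixed and $q\to\infty$.

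\begin{lemma}[{\cite[Chapter I]{AN}}]\label{lm:GW}
We have $\E Z_\ell=\lambda^\ell$ and $\Var(Z_\ell/\lambda^\ell)\leq(1-p)/(\lambda-1)$. For fixed $p$, the ratio $Z_\ell/\lambda^\ell$ converges almost surely to a finite limit, which is positive with probability $\zeta(p)$.
\end{lemma}

\subsection{The local lemma for random matchings}

The next statement combines the lopsided local lemma~\cite{ErdosSpencer} with the negative dependency graph found by Lu and Sz\'ekely.

\begin{theorem}[{\cite{LuSz}}]\label{thm:LLL}
Let $\mathcal C$ be a family of partial matchings of a set of even size. For $C\in\mathcal C$, let $E_C$ be the event that a uniformly random perfect matching contains $C$. Write $C\sim C'$ if $C\cup C'$ is not a matching. Suppose that numbers $y_C\in[0,1)$ satisfy
\[
\P(E_C)\leq y_C\prod_{C'\sim C}(1-y_{C'})\qquad\text{for all }C\in\mathcal C.
\]
Then none of the events $E_C$ occurs with probability at least $\prod_C(1-y_C)$.
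\end{theorem}

\section{Supersaturation for pairs of new edges}\label{sec:super}

Throughout this section and the next, $r\geq1$ is an integer and $H$ is a graph on $[n]$ with maximum degree at most $k$ and girth greater than $4r+2$. Let $A$ be the matrix with $A(u,v)=1$ if $u$ and $v$ are at distance exactly $2r$ in $H$, and $A(u,v)=0$ otherwise. Put
\[
w(u)=\sum_vA(u,v),\qquad b=4r\,q^r.
\]

\subsection{Positivity}

The row sums of $A$ can have order $q^{2r}$. Its negative eigenvalues are at most about the square root of this in absolute value.

\begin{lemma}\label{lm:positive}
We have $A+bI\succeq0$.
\end{lemma}

\begin{proof}
Because of the girth, a non-backtracking walk of length $2r$ in $H$ is a path, and no other path of length at most $2r$ has the same ends. Hence $A(u,v)$ is the number of non-backtracking walks of length $2r$ from $u$ to $v$.

We use the standard completion of $H$ to a $k$-regular graph $\widehat H$: at each vertex $u$, attach $k-\deg u$ new edges, each leading to the root of its own infinite $q$-ary tree. A non-backtracking walk that enters one of these trees never returns to $H$. So $A$ is the principal submatrix indexed by $[n]$ of $f_{2r}(T)$, where $T$ is the adjacency operator of $\widehat H$. Since $T$ is bounded and self-adjoint on $\ell^2$, it is enough to show that $f_{2r}\geq-b$ on the real line.

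For $|y|\leq1$ we have $|U_\ell(y)|\leq\ell+1$. By~\eqref{eq:cheb}, this gives $|f_{2r}(x)|\leq4rq^r$ for $|x|\leq2\sqrt q$. For $y=\pm\cosh\theta$ with $\theta>0$ we have
\[
U_{2r}(y)=\frac{\sinh((2r+1)\theta)}{\sinh\theta}\geq U_{2r-2}(y)>0,
\]
so $f_{2r}(x)>0$ for $|x|>2\sqrt q$.
\end{proof}

\subsection{Conflicts}

We shall add edges only between vertices at which $H$ has a prescribed growth.

\begin{setting}\label{setting}
Let $0<w_-\leq w_+$ be real numbers such that
\begin{equation}\label{eq:setting}
b\leq w_+\qquad\text{and}\qquad\sum_{u\in[n]}w(u)\leq nw_+.
\end{equation}
Put
\[
W=\{u\in[n]:w_-\leq w(u)\leq w_+\},\qquad\beta=\frac{w_-^4}{n^2w_+^2}.
\]
\end{setting}

\begin{definition}
A \textbf{candidate} is a two-element subset of $W$ that is not an edge of $H$. Two distinct candidates $e,e'$ \textbf{conflict} if $H\cup\{e,e'\}$ has a cycle of length at most $4r+2$. An \textbf{extension} of $H$ is a set $M$ of candidates such that $H\cup M$ has maximum degree at most $k$ and girth greater than $4r+2$.
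\end{definition}

No two members of an extension conflict. On the other hand, conflicts are unavoidable in large sets of candidates.

\begin{proposition}[Supersaturation]\label{prop:super}
Assume Setting~\ref{setting}. Let $K$ be a nonempty set of candidates, let $\Delta(K)$ be its maximum degree as a graph, and put $D=\min\{w_+,\Delta(K)\}$. If
\begin{equation}\label{eq:large}
\beta|K|\geq8b(D+b),
\end{equation}
then some member of $K$ conflicts with at least $\beta|K|/8$ members of $K$.
\end{proposition}

\begin{proof}
Let $X$ be the adjacency matrix of $K$, and put $Q=A+bI$. We estimate $\tr(QXQX)$ in two ways.

\emph{Lower bound.} Let $\one$ be the all-ones vector, and put $z=Q\one$, $s=\one^{\mathsf T}Q\one$ and $Q_0=zz^{\mathsf T}/s$. By Lemma~\ref{lm:positive}, the Cauchy--Schwarz inequality applies to the form defined by $Q$. It gives $(x^{\mathsf T}z)^2\leq s\,x^{\mathsf T}Qx$ for all $x$, that is, $Q\succeq Q_0\succeq0$. The matrices $XQX$ and $XQ_0X$ are positive semidefinite, and a product of two positive semidefinite matrices has nonnegative trace. Therefore
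\[
\tr(QXQX)\geq\tr(Q_0XQX)=\tr(QXQ_0X)\geq\tr(Q_0XQ_0X)=\frac{(z^{\mathsf T}Xz)^2}{s^2}.
\]
We have $z(u)\geq w_-$ for $u\in W$, so $z^{\mathsf T}Xz\geq2|K|w_-^2$. By~\eqref{eq:setting}, $s\leq2nw_+$. Hence
\begin{equation}\label{eq:lower}
\tr(QXQX)\geq\beta|K|^2.
\end{equation}

\emph{Upper bound.} Expand
\[
\tr(QXQX)=\tr(AXAX)+2b\tr(AX^2)+b^2\tr(X^2).
\]
The last trace is $2|K|$. The middle trace counts triples $(u,v,u')$ with $uv,u'v\in K$ and $A(u,u')=1$. There are $2|K|$ choices of $(u,v)$. For each of them, the number of choices of $u'$ is at most $w(u)\leq w_+$, and also at most $\Delta(K)$. So $\tr(AX^2)\leq2D|K|$.

The first trace counts quadruples $(u,v,u',v')$ with $e=uv\in K$, $e'=u'v'\in K$ and $A(u,u')=A(v,v')=1$. If $e=e'$, then $(u',v')=(v,u)$, because $A$ has zero diagonal. There are at most $2|K|$ such quadruples. If $e\neq e'$, then $e$, $e'$ and the two paths in $H$ form a closed walk of length $4r+2$ that uses $e$ exactly once. Such a walk contains a cycle through $e$, so $e$ and $e'$ conflict. Each ordered pair $(e,e')$ comes from at most four quadruples.

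Let $\Gamma$ be the number of ordered conflicting pairs in $K$. Since $b\geq1$, we have shown that
\[
\tr(QXQX)\leq4\Gamma+2|K|+4bD|K|+2b^2|K|\leq4\Gamma+4b(D+b)|K|.
\]
Together with~\eqref{eq:large} and~\eqref{eq:lower}, this gives $\Gamma\geq\beta|K|^2/8$. The proposition follows by averaging.
\end{proof}

\section{Containers for extensions}\label{sec:containers}

We now count extensions with the algorithm of Kleitman and Winston~\cite{KW}; see~\cite{Samotij} for an exposition. We add to it a step that disposes of vertices lying in too many candidates.

\begin{proposition}\label{prop:containers}
Assume Setting~\ref{setting}, and let $(R,t)$ be either of the pairs
\[
(R_1,t_1)=\Big(\frac{16bw_+}{\beta},\ 1+\frac{16\log n}{\beta}\Big),\qquad
(R_2,t_2)=\Big(\frac{16b^2}{\beta},\ k+\frac{32kb\log n}{\beta}\Big).
\]
Then the number of extensions of $H$ with $m$ edges is at most
\[
n^{2t}\,e^n\max\{1,R/n\}^m.
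\]
\end{proposition}

\begin{proof}
Fix orderings of the vertices and of the candidates. Given an extension $M$, start with $F=\emptyset$ and with $K$ equal to the set of all candidates. As long as $|K|>R$, perform one of the following steps.
\begin{enumerate}
\item[(a)] If some member of $K$ conflicts with at least $\beta|K|/8$ members of $K$, let $e$ be the first such member. If $e\notin M$, delete $e$ from $K$. If $e\in M$, add $e$ to $F$, and delete from $K$ both $e$ and all candidates that conflict with it.
\item[(b)] Otherwise, let $v$ be the first vertex of maximum degree in $K$. Add to $F$ the members of $M\cap K$ that contain $v$, and delete from $K$ all candidates that contain $v$.
\end{enumerate}
Every step makes $K$ smaller, so the algorithm stops. Since no two members of $M$ conflict, we have $F\subset M\subset F\cup K$ throughout.

\emph{The set $F$ determines $K$.} The algorithm uses $M$ only to test whether certain candidates belong to it. A tested candidate belongs to $M$ exactly when it belongs to the final set $F$. So the whole run can be reconstructed from $F$.

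\emph{The size of $F$.} Suppose first that $R=R_1$. Since $D\leq w_+$ and $b\leq w_+$, the inequality $|K|>R_1$ implies~\eqref{eq:large}. By Proposition~\ref{prop:super}, step~(b) never occurs. Each step that enlarges $F$ adds one element to it and multiplies $|K|$ by at most $e^{-\beta/8}$. Initially $|K|\leq n^2$, and $|K|\geq1$ before every step. Hence $|F|\leq t_1$.

Now suppose that $R=R_2$. When step~(b) occurs, Proposition~\ref{prop:super} gives $\beta|K|<8b(D+b)$, while $|K|>R_2$ gives $8b^2<\beta|K|/2$. Thus
\[
\Delta(K)\geq D>\frac{\beta|K|}{16b}.
\]
So each step of either kind that enlarges $F$ multiplies $|K|$ by at most $e^{-\beta/(16b)}$. It adds at most $k$ elements to $F$, since $M$ has maximum degree at most $k$. Hence $|F|\leq t_2$.

\emph{The count.} There are at most $(\binom n2+1)^t\leq n^{2t}$ possibilities for $F$. Given $F$, the set $M\setminus F$ has at most $m$ elements and lies in a known set of size at most $R$. Now apply~\eqref{eq:subsets}.
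\end{proof}

\section{Counting regular graphs}\label{sec:counting}

In this section we prove the two main theorems. We first describe the random subgraphs to which Proposition~\ref{prop:containers} is applied.

\subsection{Exposure}

Let $G$ be a $k$-regular graph on $[n]$ of girth greater than $4r+2$. Give its edges independent labels, uniformly distributed in $[0,1]$, and let $G_p$ be the subgraph formed by the edges with label at most $p$.

\begin{lemma}\label{lm:exposure}
Let $1/q<p<1$ and $\lambda=pq$, and let $w$ be the function attached to $H=G_p$ in Section~\ref{sec:super}.
\begin{enumerate}
\item For every vertex $u$, we have $\E\,w(u)\leq\frac32\lambda^{2r}$.
\item Let $uv$ be an edge of $G$. Conditionally on its label, if that label exceeds $p$, the variables $w(u)$ and $w(v)$ are independent copies of $Z_{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $w(u)$ counts the paths of length $2r$ in $G$ that start at $u$ and lie in $G_p$. Its mean is $kq^{2r-1}p^{2r}$, and $k/q\leq3/2$. For~(2), consider the paths of length at most $2r$ in $G\setminus\{uv\}$ that start at $u$, and those that start at $v$. By the girth assumption they form two vertex-disjoint complete $q$-ary trees of depth $2r$. The edges of these trees are retained independently with probability $p$.
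\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The lower bound follows the method of Lu and Sz\'ekely~\cite{LuSz}, who applied Theorem~\ref{thm:LLL} to the enumeration of regular graphs by girth. Cai~\cite{Cai} has used the local lemma in a similar way for hyperbolic surfaces of large systole.

\begin{theorem}\label{thm:below}
Let $L\geq3$ be an integer with $q^L\leq n/(8L)$. For large $n$ we have
\[
P_k(n,L)\geq\exp(-8q^L)\geq\exp(-O(n/\log n)).
\]
\end{theorem}

\begin{proof}
We use the configuration model~\cite{Bollobas}. Divide $N=kn$ points into $n$ cells of size $k$, choose a uniformly random perfect matching of the points, and contract the cells. Conditionally on being simple, the resulting multigraph is a uniformly random $k$-regular graph.

Let $\mathcal C$ be the family of partial matchings that project to a cycle of length $\ell<L$, including loops and double edges. Since $L=O(\log n)$, a member $C$ with $\ell$ pairs satisfies
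\[
\P(E_C)=\frac1{(N-1)(N-3)\cdots(N-2\ell+1)}\leq2N^{-\ell}
\]
for large $n$. A given point lies in at most $N^{\ell-1}q^\ell$ such members. Indeed, following the cycle from that point, we choose $\ell-1$ times a partner and a second point in the partner's cell, and then a last partner in the initial cell.

Put $y_C=2\P(E_C)$, which is at most $1/2$ for large $n$. The sum of $y_C$ over the members through a given point is at most $4\sum_{\ell<L}q^\ell/N\leq4q^L/N$. If $C'\sim C$, then $C'$ contains one of the fewer than $2L$ points of $C$. Therefore
\[
\sum_{C'\sim C}y_{C'}\leq\frac{8Lq^L}{N}\leq\frac12,\qquad\sum_Cy_C\leq4q^L.
\]
The first inequality gives $\prod_{C'\sim C}(1-y_{C'})\geq1/2$, so Theorem~\ref{thm:LLL} applies. By the second, with probability at least $\exp(-8q^L)$ the multigraph has no cycle of length less than $L$. It is then simple, and conditioning on simplicity only increases this probability. Finally, either $q^L\leq\sqrt n$ or $L\geq\frac12\log_qn$, and in both cases $q^L=O(n/\log n)$.
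\end{proof}

\begin{theorem}\label{thm:above}
Suppose that $Y=\min\{q^L/(n\log^2n),\ \log n\}$ tends to infinity. Then
\[
P_k(n,L)\leq Y^{-\Omega(n)}.
\]
\end{theorem}

\begin{proof}
\emph{Parameters.} Let $r$ be the largest integer with $q^{4r+3}\leq Yn\log^2n$. Then $L>4r+2$ and $q^{4r}=\Theta(Yn\log^2n)$. Put $p=Y^{-1/(4r)}$ and $\lambda=pq$, so that
\[
1-p=\Theta\Big(\frac{\log Y}{\log n}\Big)=o(1),\qquad\lambda^{4r}=\Theta(n\log^2n).
\]
Take $w_-=\lambda^{2r}/2$ and $w_+=4\lambda^{2r}$. Then $b=n^{1/4+o(1)}$ and $w_+=n^{1/2+o(1)}$, so $b\leq w_+$ for large $n$. Moreover,
\begin{equation}\label{eq:parameters}
\beta=\frac{\lambda^{4r}}{256n^2}=\Theta\Big(\frac{\log^2n}{n}\Big),\qquad R_1=n^{7/4+o(1)},\qquad t_1=O\Big(\frac n{\log n}\Big).
\end{equation}

\emph{Decomposition.} Let $G$ be $k$-regular with girth at least $L$, and take $H=G_p$. By Lemma~\ref{lm:exposure}(1) and Markov's inequality, \eqref{eq:setting} holds with probability at least $5/8$.

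The number of edges of $G\setminus H$ is binomial with mean $\mu=(1-p)kn/2$, and $\mu\to\infty$. By Lemmas~\ref{lm:exposure}(2) and~\ref{lm:GW} and Chebyshev's inequality, a given edge of $G\setminus H$ has an end outside $W$ with conditional probability $O(1-p)$. The expected number of such edges is thus $o(\mu)$. So with probability $1-o(1)$, at least $\mu/2$ edges of $G\setminus H$ have both ends in $W$.

These estimates are uniform in $G$. For large $n$, every $G$ is therefore a disjoint union $H\cup M\cup M'$, where $H$ satisfies~\eqref{eq:setting} and $M$ is an extension of $H$ with $|M|\geq\mu/2$.

\emph{The count.} There are $O(n^2)$ choices for the three sizes, whose sum is $kn/2$. Given the sizes, we count $H$ and $M'$ by~\eqref{eq:subsets}, and $M$ by Proposition~\ref{prop:containers}. By~\eqref{eq:parameters}, the number of possibilities is at most
\[
e^{3n}\,n^{2t_1}\,n^{|H|+|M'|}\,(R_1/n)^{|M|}\leq e^{O(n)}\,n^{kn/2-|M|/5}\leq e^{O(n)}\,n^{kn/2-\mu/10}.
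\]
Since $\mu\log n=\Theta(n\log Y)$ and $Y\to\infty$, the theorem follows from~\eqref{eq:all}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Fix $1<c\leq2$ and put $p_c=q^{1/c-1}$, so that $1/q<p_c<1$. For $p_c<p\leq1$, define
\begin{equation}\label{eq:gamma}
a(p)=\frac{c\log(pq)}{\log q},\qquad
\gamma(p)=\begin{cases}
(2a(p)-c)/4,&a(p)\leq1+c/4,\\
(2a(p)-c)/2,&a(p)>1+c/4.
\end{cases}
\end{equation}
On this interval $1<a(p)\leq c$. Hence $\gamma$ is nondecreasing and $0<\gamma\leq1$. The number $\gamma(p)$ is the fraction of the cost that we save on an edge revealed at time $p$.

\begin{theorem}\label{thm:entropy}
For all $k\geq3$ and $1<c\leq2$,
\[
h_k(c)\leq1-\int_{p_c}^1\zeta(p)^2\,\gamma(p)\,dp.
\]
\end{theorem}

\begin{proof}
Fix numbers $p_c<p_1<\dots<p_J<p_{J+1}=1$, and put
\[
\sigma=\sum_{j=1}^J\zeta(p_j)^2\,\gamma(p_j)\,(p_{j+1}-p_j).
\]
The integrand is bounded and monotone, so the integral is a limit of such sums. It suffices to prove that $h_k(c)\leq1-\sigma$.

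\emph{Parameters.} Let $r$ be the largest integer with $4r+2<c\log_qn$. Then $b=n^{c/4+o(1)}$. At stage $j$ we put $a=a(p_j)$, $\lambda=p_jq$, and
\[
w_-=\lambda^{2r}/\log n,\qquad w_+=\lambda^{2r}\log n.
\]
Thus $w_\pm=n^{a/2+o(1)}$ and $\beta=n^{a-2+o(1)}$. Since $a>1\geq c/2$, we have $b\leq w_+$ for large $n$. The quantities in Proposition~\ref{prop:containers} are
\begin{align*}
R_1&=n^{2-(2a-c)/4+o(1)},&t_1&=n^{2-a+o(1)},\\
R_2&=n^{2-(2a-c)/2+o(1)},&t_2&=n^{2-a+c/4+o(1)}.
\end{align*}
We use the first pair if $a\leq1+c/4$, and the second otherwise. In both cases $t=o(n)$ and $R=n^{2-\gamma(p_j)+o(1)}$. So a graph satisfying~\eqref{eq:setting} with these parameters has at most
\begin{equation}\label{eq:stage}
n^{(1-\gamma(p_j))m+o(n)}
\end{equation}
extensions with $m\leq kn/2$ edges.

\emph{Decomposition.} Let $G$ be $k$-regular with girth at least $c\log_qn$. Put $H_j=G_{p_j}$, and let $W_j$ be the set of vertices at which $w_-\leq w\leq w_+$ for this graph and the parameters of stage $j$. Split $H_{j+1}\setminus H_j$ into the set $M_j$ of edges with both ends in $W_j$ and the set $M_j'$ of the other edges. Put
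\[
S=\sum_{j=1}^J\gamma(p_j)\,|M_j|.
\]
By Lemma~\ref{lm:GW}, $\P(w_-\leq Z_{2r}\leq w_+)\geq\zeta(p_j)-o(1)$. By Lemma~\ref{lm:exposure}(2), each edge of $G$ therefore lies in $M_j$ with probability at least $(p_{j+1}-p_j)\zeta(p_j)^2-o(1)$. Hence $\E S\geq(\sigma-o(1))kn/2$.

By Lemma~\ref{lm:exposure}(1) and Markov's inequality, with probability $1-O(1/\log n)$ all of $H_1,\dots,H_J$ satisfy~\eqref{eq:setting}. Since $0\leq S\leq kn/2$, the complementary event contributes $o(n)$ to $\E S$. So there is a labeling for which all of $H_1,\dots,H_J$ satisfy~\eqref{eq:setting} and
\begin{equation}\label{eq:saving}
S\geq(\sigma-o(1))\,kn/2.
\end{equation}
The error term does not depend on $G$. For this labeling, $M_j$ is an extension of $H_j$.

\emph{The count.} The graph $G$ is the disjoint union of $H_1,M_1,M_1',\dots,M_J,M_J'$. There are $n^{O(1)}$ choices for the sizes of these sets, and the sizes determine $S$. Given sizes satisfying~\eqref{eq:saving}, we choose the sets in the order listed. The graph $H_j$ is known when $M_j$ is chosen, so~\eqref{eq:stage} applies to $M_j$. The other sets are counted by~\eqref{eq:subsets}. The product of these bounds is $n^{kn/2-S+o(n)}$. Therefore
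\[
N_k(n,c\log_qn)\leq n^{(1-\sigma+o(1))kn/2},
\]
as required.
\end{proof}

\begin{corollary}\label{coro:limits}
Let $1<c\leq2$. Then $h_k(c)<1$ for every $k\geq3$. Moreover, $\limsup_{k\to\infty}h_k(c)$ is at most $1-c/4$, and at most $1-c/2$ if $c>4/3$.
\end{corollary}

\begin{proof}
The integrand in Theorem~\ref{thm:entropy} is positive, which gives the first assertion. Now let $k\to\infty$. Then $p_c\to0$. For fixed $p\in(0,1)$ we have $\zeta(p)\to1$, and $a(p)$ tends to $c$ from below. Since $c>1+c/4$ exactly when $c>4/3$, the limit of $\gamma(p)$ is $c/4$ for $c\leq4/3$ and $c/2$ for $c>4/3$. The claim follows by bounded convergence.
\end{proof}

Together with~\eqref{eq:all}, this proves Theorem~\ref{thm:B}.

\section{Random constructions and the Moore bound}\label{sec:applications}

\subsection{Random constructions}

Let $G(n,\rho)$ be the binomial random graph with edge probability $\rho$.

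\begin{corollary}\label{coro:random}
Let $k\geq3$, $1<c\leq2$ and $0<\eta<\min\{1,1-h_k(c)\}$. Each of the following events has probability at most $n^{-\Omega(n)}$.
\begin{enumerate}
\item The graph $G(n,n^{\eta-1})$ contains a spanning $k$-regular subgraph of girth at least $c\log_qn$.
\item A given random $k$-regular graph on $[n]$, whose distribution assigns mass at most $n^{-(1-\eta)kn/2}$ to each graph, has girth at least $c\log_qn$.
\end{enumerate}
If $k$ is large in terms of $c$, one may take $\eta=1/4$.
\end{corollary}

\begin{proof}
In both cases the union bound gives $N_k(n,c\log_qn)\,n^{-(1-\eta)kn/2}$, which is at most $n^{-\Omega(n)}$ because $h_k(c)<1-\eta$. The last sentence follows from Corollary~\ref{coro:limits}.
\end{proof}

\subsection{Lifts}

Let $c_k$ be the upper limit of $\operatorname{girth}(G)/\log_q|V(G)|$ over $k$-regular graphs $G$ as $|V(G)|\to\infty$. Thus $1\leq c_k\leq2$, and $c_k\geq4/3$ if $q$ is an odd prime. The following lower bound is a bounded-degree form of the blow-up construction in~\cite{MS}.

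\begin{proposition}\label{prop:lifts}
For $0<c<c_k$, we have $h_k(c)\geq1-c/c_k$.
\end{proposition}

\begin{proof}
Let $c<c'<c_k$, and take an arbitrarily large $k$-regular graph $B$ on $m$ vertices with girth at least $c'\log_qm$. Put $s=\lfloor m^{c'/c-1}\rfloor$ and $n=ms$. On the vertex set $V(B)\times[s]$, replace each edge of $B$ by a perfect matching between the two corresponding fibers. This gives $(s!)^{km/2}$ distinct $k$-regular graphs.

A cycle in one of them projects to a closed non-backtracking walk in $B$. So their girth is at least $c'\log_qm\geq c\log_qn$. Since $\log s/\log n\to1-c/c'$, we obtain $h_k(c)\geq1-c/c'$. Now let $c'\to c_k$.
\end{proof}

Suppose that $\limsup_{k\to\infty}h_k(c)<1-c/2$ for some $c\in(4/3,2)$. By Proposition~\ref{prop:lifts}, it would follow that $\limsup_{k\to\infty}c_k<2$. This is the sense in which the second bound of Theorem~\ref{thm:B} is optimal.

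\section{Discussion}\label{sec:discussion}

Our results determine where regular graphs of large girth become rare. They do not determine how rare such graphs are, and we close with the questions that remain.

\subsection{The value of the entropy}

For $1<c<4/3$ and large odd primes $q$, we have
\[
1-\frac{3c}4\leq h_k(c)\leq1-\frac c4+o(1).
\]
We expect the upper bound $1-c/2+o(1)$ to hold in this range too, but we have not proved it. The obstacle is the term $2b\tr(AX^2)$ in Proposition~\ref{prop:super}, which counts conflicts between candidates with a common vertex. Step~(b) of the container algorithm controls this term at negligible cost only when $a(p)>1+c/4$.

\subsection{Fixed degree}

As $c$ decreases to $1$ with $k$ fixed, Theorem~\ref{thm:entropy} gives
\[
h_k(c)\leq1-\Big(\frac14-o(1)\Big)(c-1)\log q.
\]
We do not know whether $h_k$ has a jump at $c=1$ for fixed $k$. Nor do we know the behavior of $P_k(n,L)$ when $q^L$ lies between $n/\log n$ and $n\log^2n$.

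\subsection{The greedy process}

Corollary~\ref{coro:random}(2) applies to constructions whose output is spread over many graphs. It does not decide whether the greedy process of~\cite{LS} can succeed for some $c>1$, since the number of choices available to that process may become very small as it runs.

\end{document}
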